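\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\uh}{\underline{\mathbf{h}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
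\newcommand{\minor}{\mathfrak{m}}
\newcommand{\major}{\mathfrak{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Forms of differing degrees]{Forms of differing degrees\\
by ordinary Weyl differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Browning and Heath-Brown on
systems of forms of differing degrees, with the same condition on the
number of variables. The main point is that Davenport's shrinking lemma
holds, without loss, beyond its usual range. Ordinary Weyl differencing
then treats the lower degrees in the same way as the highest one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

Our subject is the number of integer solutions of bounded size to a system
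\begin{equation}\label{eq:sys}
F_{i,d}(x_1,\dots,x_n)=0,\qquad (1\le d\le D,\ 1\le i\le r_d),
\end{equation}
in which $F_{i,d}$ is an integral form of degree $d$, and $r_D\ge1$.
The principal result of Browning and Heath-Brown \cite[Theorem~1.2]{BHB}
gives the Hardy--Littlewood formula for such a system under an explicit
condition on $n$. We shall give a simpler proof of it.

The proof rests on an elementary inequality which can be stated at once.
We write $|\x|$ for the sup-norm of a real vector, and $\|\x\|$ for its
distance in this norm from the nearest integer vector.

\begin{theorem}\label{thm:shrink}
Let $L$ be a real symmetric $n\times n$ matrix. For $Y,\eta>0$ put
\[
N_L(Y,\eta):=\#\{\x\in\ZZ^n:\ |\x|\le Y,\ \|L\x\|\le\eta\}.
\]
Then for every integer $K\ge 12nY\eta$ we have
\[
N_L(Y,\eta)\le 2K^n\,N_L(2Y/K,\,2\eta/K).
\]
\end{theorem}

When $Y\eta\le1$ this is, apart from the constants, Davenport's shrinking
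lemma \cite[Lemma~3.3]{Dav}. What matters for us is that $Y\eta$ may be as
large as a constant multiple of $K$.

The asymptotic formula for \eqref{eq:sys} is due to Birch \cite{Birch} when
all the degrees are equal. Schmidt \cite{Schmidt} allowed unequal degrees,
but needed considerably more variables. The condition in \cite{BHB} covers
unequal degrees and specialises to that of Birch. To state it, let
$R:=r_1+\dots+r_D$ and $\Delta:=\{d:r_d\ge1\}$. Let $\F_d$ be the vector of
forms of degree $d$, let $\F:=(\F_1,\dots,\F_D)$, and let $J_d(\x)$ be the
$r_d\times n$ Jacobian matrix of $\F_d$. For $d\in\Delta$ we put
\[
B_d:=\dim\{\x\in\mathbb{A}^n:\ \rank J_d(\x)<r_d\},
\]
and assume, as in \cite{BHB}, that $B_d<n$. For other $d$ we put $B_d:=0$.
Define
\[
\kappa_d:=\frac{2^{d-1}}{n-B_d},\qquad
s_d:=\sum_{j=d}^D(j-1)r_j\kappa_j,\qquad
\cD_d:=\sum_{j=1}^d jr_j,\qquad \cD:=\cD_D,
\]
empty sums being zero, and
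\[
\tau_d:=\cD_d(\kappa_d+s_{d+1})+s_{d+1}+\sum_{j=d+1}^D r_js_j.
\]

Fix a box $\cB\subseteq[-1,1]^n$, by which we mean a product of intervals of
positive length, together with an integer $M\ge1$ and a vector
$\m_0\in\ZZ^n$. The counting function is
\[
N(P):=\#\{\x\in\ZZ^n\cap P\cB:\ \x\equiv\m_0\ (\mathrm{mod}\ M),\
\F(\x)=\mathbf{0}\},
\]
and the local densities are
\begin{align*}
\sigma_p&:=\lim_{k\to\infty}p^{-(n-R)k}\,
\#\{\y\bmod p^k:\ \F(\m_0+M\y)\equiv\mathbf{0}\ (\mathrm{mod}\ p^k)\},\\
\sigma_\infty&:=M^{-n}\int_{\RR^R}I(\bga)\dd\bga,\qquad
I(\bga):=\int_{\cB}e(\bga\cdot\F(\x))\dd\x.
\end{align*}
We call a coordinate $x_k$ \emph{pinned} if it is a linear combination of the
linear forms $F_{i,1}$. When $r_1=0$ there are no pinned coordinates.

\begin{theorem}[Browning and Heath-Brown]\label{thm:main}
Assume that $\tau_d<1$ for all $d\in\Delta\cup\{0\}$. For each pinned
coordinate $x_k$, assume that no face of $\cB$ lies in the hyperplane
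$x_k=0$. Then
\[
N(P)=\sigma_\infty\Big(\prod_p\sigma_p\Big)P^{n-\cD}+O(P^{n-\cD-\delta})
\]
for some $\delta>0$. The product converges absolutely, and so does the
integral defining $\sigma_\infty$ if no coordinate is pinned.
\end{theorem}

Pinned coordinates are not mentioned in \cite{BHB}, but they need separate
comment. If $x_k$ is pinned then $I$ is not integrable. Otherwise the image of
Lebesgue measure on $\cB$ under $\F$, and hence under $x_k$, would have a
continuous density. In this case we read the definition of $\sigma_\infty$ as
\begin{equation}\label{eq:gauss}
\sigma_\infty:=M^{-n}\lim_{t\to\infty}\int_{\RR^R}
I(\bga)\exp(-\pi\bga\cdot\bga/t^2)\dd\bga.
\end{equation}
The proviso on the faces of $\cB$ cannot be dropped. For the single equation
$x_1=0$, with $\cB=[0,1]^2$ and $M=1$, we have $N(P)\sim P$ and $\sigma_p=1$,
while both \eqref{eq:gauss} and the principal value give
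$\sigma_\infty=\frac12$. The proviso also costs nothing, since if it fails then
$N(P)$ is either zero or unchanged on replacing the offending sides by
$[-1,1]$.

\medskip

We now compare our argument with \cite[\S\S4--8]{BHB}. From there we keep the
plan of descending through the degrees, building a chain of denominators whose
sizes are governed by the $s_d$, and measuring the set where the exponential
sum has a given size. Suppose that on reaching degree $d$ the higher
coefficients have good rational approximations with denominator $q\le Q$.
Ordinary Weyl differencing leads to a count $N_L(Y,\eta)$ with $Y$ about $P$ and
$\eta$ about $Q/P$, which is outside Davenport's range. In \cite{BHB} the last
differencing step is replaced by a $q$-analogue of van der Corput's method,
followed by partial summation in $n$ dimensions and a pigeonhole argument, and
this produces a count to which Davenport's lemma applies. However, one only
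ever wants to shrink by a factor $K\ge Q$, and this is what
Theorem~\ref{thm:shrink} allows. We can therefore omit the van der Corput step,
and we need no geometry of numbers. A smooth weight disposes of the pigeonhole
argument and reduces the partial summation to one variable.

There are two further savings. The hypothesis $\tau_d<1$ is used through a
single bound for the measure of a level set, so that the minor arcs need not
be divided into cases. Moreover the singular series and the singular integral
converge as a formal consequence of the minor arc estimate. Thus we never
estimate a complete exponential sum or an oscillatory integral, a task which
takes up most of \cite[\S8]{BHB}.

Several of the ingredients come from elsewhere. The dimension count in
Lemma~\ref{lem:dim} and the use of a determinant as denominator in
Lemma~\ref{lem:step} are Birch's \cite{Birch}. The proof of
Theorem~\ref{thm:shrink} starts from Bernert's proof of Davenport's lemma
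\cite[Lemma~4]{Bernert}, which sorts the points into residue classes and shows
that an alternating form vanishes on them. Our contribution is to observe that
the form need only be small compared with the modulus. Over function fields,
Browning and Sawin \cite[Lemma~6.4]{BS} go beyond Davenport's range at the cost
of an extra factor. Level sets are used in a similar way by Rydin Myerson
\cite{RM}. Diao and Wurzinger \cite[Lemma~4.2]{DW} deduce the convergence of
the singular series of a single form from a minor arc estimate, and
Section~\ref{sec:major} applies the same device to the series and the integral
together.

Theorem~\ref{thm:main} was extended to number fields by Frei and Madritsch
\cite{FM}, along the lines of \cite{BHB}. For particular types of system fewer
variables are now known to suffice, as in \cite{DW}, \cite{RM} and the work of
Yeon \cite{Yeon}, but these results do not contain the general theorem. The
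proof below quotes no result from the papers mentioned in this section.

\begin{notation}
We put $e(t):=\exp(2\pi it)$ and $\TT:=\RR/\ZZ$. A vector $\bal$ with $R$
entries is split into row vectors $\bal_1,\dots,\bal_D$ of lengths
$r_1,\dots,r_D$. The number $\ve>0$ is small and fixed. Implied constants may
depend on the forms, on $\cB$, $M$, $\m_0$ and $\ve$, and on the exponents $A$
and $\ell$ of Section~\ref{sec:sums}. We always suppose that $P$ is a real
number which is large in terms of these data. References to \cite{BHB} are to
the arXiv version.
\end{notation}

\section{Overview of the paper}\label{sec:overview}

Let $\chi$ be the indicator function of $\cB$. (If there are pinned coordinates
it will be modified in Section~\ref{sec:linear}.) Then
\[
N(P)=\int_{\TT^R}S(\bal)\dd\bal,\qquad
S(\bal):=\sum_{\x\equiv\m_0\,(\mathrm{mod}\,M)}\chi(\x/P)\,e(\bal\cdot\F(\x)).
\]
Give $\Omega:=(\QQ/\ZZ)^R\times\RR^R$ the product of counting measure and
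Lebesgue measure. We write its points as $(\ba/q,\bga)$ with $q\ge1$ minimal,
and let $\Omega(X)$ be the subset where $q\le X$ and $|\bga|\le X$. Define
$\iota:\Omega\to\TT^R$ by
\[
\iota(\ba/q,\bga):=\ba/q+(P^{-1}\bga_1,\dots,P^{-D}\bga_D).
\]
The major and minor arcs are
\[
\major:=\iota(\Omega(X)),\qquad \minor:=\TT^R\setminus\major,
\qquad\text{where }X:=P^{1/(2R+4)}.
\]
Everything will follow from the estimate
\begin{equation}\label{eq:minor}
\int_{\minor}|S(\bal)|\dd\bal\ll P^{n-\cD-\delta},
\qquad\text{for some $\delta\in(0,1]$}.
\end{equation}

To prove it we first remove the box and the congruence by completion. Fix a
smooth function $w:\RR^n\to[0,1]$ which equals $1$ on $[-1,1]^n$ and vanishes
outside $[-2,2]^n$. For $\bxi\in\TT^n$ put
\begin{align*}
T(\bal,\bxi)&:=\sum_{\x\in\ZZ^n}w(\x/P)\,e(\bal\cdot\F(\x)+\bxi\cdot\x),\\
C(\bxi)&:=\sum_{\x\equiv\m_0\,(\mathrm{mod}\,M)}\chi(\x/P)\,e(-\bxi\cdot\x).
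\end{align*}
By orthogonality we have
\begin{equation}\label{eq:complete}
S(\bal)=\int_{\TT^n}C(\bxi)\,T(\bal,\bxi)\dd\bxi.
\end{equation}
Here $C(\bxi)=\prod_kC_k(\xi_k)$ is a product of geometric sums, so that
\begin{equation}\label{eq:C}
C_k(t)\ll\min(P,\|Mt\|^{-1}),\qquad \int_{\TT}|C_k(t)|\dd t\ll\log P.
\end{equation}

Section~\ref{sec:count} contains the proof of Theorem~\ref{thm:shrink} and
Birch's dimension count. In Section~\ref{sec:sums} we combine these with Weyl
differencing, to pass from one degree to the next. In Section~\ref{sec:minor}
we bound the measure of the set where $T$ is large, and deduce \eqref{eq:minor}
when $r_1=0$. Section~\ref{sec:major} derives the asymptotic formula from
\eqref{eq:minor}. The proof is then complete for systems without linear forms,
and Section~\ref{sec:linear} supplies the extra step needed when $r_1>0$.

\section{Counting considerations}\label{sec:count}

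\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
For each $\x$ counted by $N_L(Y,\eta)$ choose $\y\in\ZZ^n$ with
$|L\x-\y|\le\eta$. Let $\mathcal{A}\subseteq(\ZZ/K\ZZ)^{2n}$ be the set of
residue classes of the pairs $(\x,\y)$. If $(\x,\y)$ and $(\x',\y')$ lie in the
same class, then $(\x-\x')/K$ is counted by $N_L(2Y/K,2\eta/K)$. Hence
\[
N_L(Y,\eta)\le\#\mathcal{A}\cdot N_L(2Y/K,2\eta/K),
\]
and it remains to show that $\#\mathcal{A}\le2K^n$.

Since $L$ is symmetric, any two of our pairs satisfy
\[
|\x\cdot\y'-\x'\cdot\y|=|\x\cdot(\y'-L\x')-\x'\cdot(\y-L\x)|\le2nY\eta\le K/6.
\]
Consider the square matrix indexed by $(\ZZ/K\ZZ)^{2n}$, with entries
\[
K^{-n}e\big((\x\cdot\y'-\x'\cdot\y)/K\big).
\]
Its entries on $\mathcal{A}\times\mathcal{A}$ have real part at least
$\frac12K^{-n}$. On the other hand the matrix is unitary, by orthogonality of
characters. Applying it to the indicator function of $\mathcal{A}$, we see that
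the sum of these entries has modulus at most $\#\mathcal{A}$. Thus
$\frac12K^{-n}(\#\mathcal{A})^2\le\#\mathcal{A}$, as required.
\end{proof}

For $d\in\Delta$ with $d\ge2$, and $\uh=(\h_1,\dots,\h_{d-1})$, we put
\[
\widehat J_d(\uh):=(\h_1\cdot\nabla)\cdots(\h_{d-1}\cdot\nabla)J_d.
\]
The entries of this $r_d\times n$ matrix are integral multilinear forms in the
$\h_i$, and $\widehat J_d(\x,\dots,\x)=(d-1)!\,J_d(\x)$. If all the vectors but
$\h_i$ are fixed, then the linear map $\h_i\mapsto\bal_d\widehat J_d(\uh)$ is
given by a Hessian matrix, and so is symmetric.

\begin{lemma}\label{lem:dim}
For $H\ge1$, the number of integral $\uh$ with $|\uh|\le H$ and
$\rank\widehat J_d(\uh)<r_d$ is $O(H^{(d-2)n+B_d})$.
\end{lemma}

\begin{proof}
The rank condition defines a cone in $\mathbb{A}^{(d-1)n}$. Each of its
components contains the origin, and so meets the diagonal
$\h_1=\dots=\h_{d-1}$. The diagonal has codimension $(d-2)n$, and its
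intersection with the cone has dimension $B_d$. By the affine dimension theorem
\cite[Proposition~I.7.1]{Hart}, the cone has dimension $b\le(d-2)n+B_d$.
Noether normalisation gives an integral linear map to $\mathbb{A}^b$ whose
fibres on the cone have bounded size, and the lemma follows.
\end{proof}

\section{Exponential sums}\label{sec:sums}

We shall call an integer $q$ a \emph{$(Q,d)$-denominator} for $\bal$ if
\[
1\le q\le Q\qquad\text{and}\qquad\|q\bal_j\|\le QP^{-j}\quad
\text{for all $j\in\Delta$ with $j>d$}.
\]
Thus $1$ is always a $(1,D)$-denominator, and any $\bal$ with an
$(X,0)$-denominator lies in $\major$. All the estimates in this section and the
next are uniform in $\bxi$.

\begin{lemma}\label{lem:weyl}
Let $d\in\Delta$, let $q$ be a $(Q,d)$-denominator for $\bal$, and put
$\eta:=QP^{\ve-1}$.
\begin{enumerate}
\item[(i)] If $d=1$ and $\|q(\bal_1J_1+\bxi)\|>\eta$, then
$T(\bal,\bxi)\ll P^{-A}$ for any fixed $A>0$.
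\item[(ii)] If $d\ge2$, then
\[
|P^{-n}T(\bal,\bxi)|^{2^{d-1}}\ll P^{-(d-1)n}\,
\#\{\uh:\ |\uh|\le4P,\ \|q\bal_d\widehat J_d(\uh)\|\le\eta\},
\]
where $\uh$ runs over $\ZZ^{(d-1)n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j>d$ write $\bal_j=\ba_j/q+P^{-j}\bga_j$, with $\ba_j$ integral and
$|\bga_j|\le Q/q$. The summand of $T$ is then $u(\x)v(\x)e(f(\x))$, where
\[
u(\x):=e\Big(q^{-1}\sum_{j>d}\ba_j\cdot\F_j(\x)\Big),\qquad
v(\x):=w(\x/P)\,e\Big(\sum_{j>d}\bga_j\cdot\F_j(\x/P)\Big)
\]
and $f(\x):=\bxi\cdot\x+\sum_{j\le d}\bal_j\cdot\F_j(\x)$. Since $Q/q\ge1$,
these functions have the following properties.
\begin{enumerate}
\item[(a)] The function $u$ has modulus $1$, and period $q$ in each variable.
\item[(b)] The function $v$ vanishes for $|\x|>2P$, and its partial derivatives
of each order $\ell\ge0$ are $O((Q/(qP))^\ell)$.
\end{enumerate}

We claim that any $u,v$ with these properties satisfy
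\begin{equation}\label{eq:linear}
\sum_{\x\in\ZZ^n}u(\x)v(\x)e(\bla\cdot\x)\ll P^{-A}
\qquad\text{if }\|q\bla\|>\eta.
\end{equation}
Suppose that $\|q\lambda_k\|>\eta$. Then $\eta<1$, so that $q\le P$. Let
$\mathbf{e}_k$ be the $k$-th unit vector. By (a), replacing $v(\x)$ by
$v(\x)-v(\x-q\mathbf{e}_k)$ multiplies the sum by $1-e(q\lambda_k)$, which
exceeds $\eta$ in modulus. After $\ell$ such replacements the weight is
$O((Q/P)^\ell)$, by (b), and is supported on $O(P^n)$ integer points. The
original sum is therefore $O(P^{n-\ell\ve})$. This proves \eqref{eq:linear},
and with it (i).

For (ii) we use the operators
$\partial_{\h}\phi(\x):=\phi(\x+\h)\overline{\phi(\x)}$, for $\h\in\ZZ^n$. The
identity $|\sum_\x\phi(\x)|^2=\sum_\h\sum_\x\partial_\h\phi(\x)$ and Cauchy's
inequality give Weyl's inequality
\[
|P^{-n}T(\bal,\bxi)|^{2^{d-1}}\ll P^{-dn}\sum_{|\uh|\le4P}
\Big|\sum_{\x\in\ZZ^n}\partial_{\h_1}\cdots\partial_{\h_{d-1}}
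\big(uv\,e(f)\big)(\x)\Big|.
\]
The operators respect products, and they preserve (a) and (b) uniformly in
$\h$. Together they turn $e(f(\x))$ into $e(\bla\cdot\x)$ times a constant of
modulus $1$, where $\bla=\bal_d\widehat J_d(\uh)$. The inner sum is always
$O(P^n)$, and by \eqref{eq:linear} the terms with $\|q\bla\|>\eta$ contribute
$O(1)$ to the outer sum. Since $\uh=\mathbf{0}$ is counted in (ii), the result
follows.
\end{proof}

The next lemma is the inductive step. It covers the highest degree as well, on
taking $q=Q=1$.

\begin{lemma}\label{lem:step}
Let $d\in\Delta$ with $d\ge2$, and let $q$ be a $(Q,d)$-denominator for $\bal$.
Suppose that $1\le H\le P/Q$ and that
\[
|T(\bal,\bxi)|>P^{n+2n\ve}H^{-1/\kappa_d}.
\]
Then there is a positive integer $m\le H^{(d-1)r_d}$ such that $mq$ is a
$(QH^{(d-1)r_d},d-1)$-denominator for $\bal$.
\end{lemma}

\begin{proof}
Let $\eta=QP^{\ve-1}$ as before, and put $K:=\lceil P^{1+2\ve}/H\rceil$. Then
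\[
K\ge QP^{2\ve}\ge12n\cdot4P\cdot\eta.
\]
We may therefore apply Theorem~\ref{thm:shrink}, with $Y=4P$, to each of
$\h_1,\dots,\h_{d-1}$ in turn in Lemma~\ref{lem:weyl}(ii). (Each application
reduces $\eta$, so that the hypothesis continues to hold.) This gives
\[
|P^{-n}T(\bal,\bxi)|^{2^{d-1}}\ll(P^{2\ve}/H)^{(d-1)n}\,\#\cZ,
\]
where $\cZ$ is the set of integral $\uh$ with
\[
|\uh|\le8P/K\qquad\text{and}\qquad
\|q\bal_d\widehat J_d(\uh)\|\le(2/K)^{d-1}\eta.
\]
Note that $8P/K\le8HP^{-2\ve}\le H$. If every $\uh\in\cZ$ had
$\rank\widehat J_d(\uh)<r_d$, then Lemma~\ref{lem:dim} would give
\[
|P^{-n}T(\bal,\bxi)|^{2^{d-1}}\ll P^{2(d-1)n\ve}H^{B_d-n}.
\]
As $2(d-1)\le2^{d-1}$, this implies
$T(\bal,\bxi)\ll P^{n+n\ve}H^{-1/\kappa_d}$, contrary to hypothesis.

Hence, for some $\uh\in\cZ$, the matrix $\widehat J_d(\uh)$ has a nonsingular
$r_d\times r_d$ submatrix $W$. Its entries are integers of size
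$O(H^{d-1}P^{-2\ve})$, so that $m:=|\det W|\le H^{(d-1)r_d}$. Moreover
\[
\|q\bal_dW\|\le(2/K)^{d-1}\eta\ll QH^{d-1}P^{-d-\ve}.
\]
On multiplying by the adjugate of $W$, whose entries are
$O(H^{(d-1)(r_d-1)})$, we obtain $\|mq\bal_d\|\le QH^{(d-1)r_d}P^{-d}$. For
$j>d$ it is enough to note that $\|mq\bal_j\|\le mQP^{-j}$.
\end{proof}

\section{The minor arc contribution}\label{sec:minor}

Let $\tau\in[0,1)$ be the largest of the $\tau_d$ with $d\in\Delta\cup\{0\}$,
and put
\[
E_{\bxi}(V):=\{\bal\in\TT^R:\ |T(\bal,\bxi)|>P^{n+2n\ve}/V\}.
\]

\begin{lemma}\label{lem:level}
For $1\le V\le P^{\cD+1}$ we have
\[
\meas E_{\bxi}(V)\ll P^{-\cD+n\ve}V^{\tau}.
\]
If $1\le V\le P$, then each $\bal\in E_{\bxi}(V)$ has a $(V,1)$-denominator
$q$, which in the case $r_1>0$ also satisfies
\begin{equation}\label{eq:deg1}
\|q(\bal_1J_1+\bxi)\|\le VP^{\ve-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $H_j:=V^{\kappa_j}$ and $Q_j:=V^{s_j}$. Then $Q_{D+1}=1$ and
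$Q_j=Q_{j+1}H_j^{(j-1)r_j}$, and in particular $Q_1=Q_2$. Let $d$ be the
largest element of $\Delta\setminus\{1\}$ for which $H_dQ_{d+1}>P$, or let
$d=0$ if there is none. In either case
\begin{equation}\label{eq:stop}
P^{\cD_d}\le V^{\cD_d(\kappa_d+s_{d+1})}.
\end{equation}

Let $\bal\in E_{\bxi}(V)$. Starting from $q_{D+1}=1$, we apply
Lemma~\ref{lem:step} in the degrees $j=D,D-1,\dots,\max(d+1,2)$, with
$Q=Q_{j+1}$ and $H=H_j$. This produces positive integers $m_j\le Q_j/Q_{j+1}$
such that $q_j:=m_jq_{j+1}$ is a $(Q_j,j-1)$-denominator. (When $j\notin\Delta$
we simply take $m_j=1$.) In particular $\|q_j\bal_j\|\le Q_jP^{-j}$ for these
$j$. If $d=0$ and $r_1>0$, then Lemma~\ref{lem:weyl}(i) shows in addition that
\[
\|q_2(\bal_1J_1+\bxi)\|\le Q_1P^{\ve-1}.
\]

There are at most $Q_{d+1}$ possible sequences $(m_j)$. Multiplication by a
nonsingular integer matrix preserves the measure on a torus, and $J_1$ has
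$r_1$ independent columns since $B_1<n$. For a given sequence, each $\bal_j$
with $j>d$ is therefore confined to a set of measure $O((Q_jP^{-j})^{r_j})$,
apart from an extra factor $P^{r_1\ve}\le P^{n\ve}$ when $j=1$. Using
\eqref{eq:stop} we conclude that
\[
\meas E_{\bxi}(V)\ll P^{n\ve}Q_{d+1}\prod_{j>d}(Q_jP^{-j})^{r_j}
\le P^{-\cD+n\ve}V^{\tau_d}.
\]

Finally, $\kappa_j+s_{j+1}\le\tau_j<1$ for $j\in\Delta$, and $s_1\le\tau_0<1$.
Thus if $V\le P$ we have $d=0$ and $Q_1=Q_2\le V$, and we may take $q=q_2$.
\end{proof}

Now let $1\le V\le P$. The complement of $E_{\bxi}(V)$ is covered by the sets
$E_{\bxi}(2U)\setminus E_{\bxi}(U)$, for $U=V,2V,4V,\dots$ with
$2U\le P^{\cD+1}$, together with a set on which $T\ll P^{n-\cD-1+2n\ve}$. Since
$\tau<1$, the lemma gives
\begin{equation}\label{eq:mean}
\int_{\TT^R\setminus E_{\bxi}(V)}|T(\bal,\bxi)|\dd\bal
\ll P^{n-\cD+3n\ve}V^{\tau-1}.
\end{equation}
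If $r_1=0$, the second part of the lemma shows that
$E_{\bxi}(X)\subseteq\major$ for every $\bxi$. By \eqref{eq:complete},
\eqref{eq:C} and \eqref{eq:mean} we then have
\[
\int_{\minor}|S(\bal)|\dd\bal\ll P^{n-\cD+3n\ve}(\log P)^nX^{\tau-1},
\]
and \eqref{eq:minor} follows on taking $\ve$ small enough.

\section{The major arc contribution}\label{sec:major}

In this section $\chi$ may be any fixed function with positive integral which
is Lipschitz on a box and vanishes outside it. We put
$I_\chi(\bga):=\int_{\RR^n}\chi(\x)e(\bga\cdot\F(\x))\dd\x$.

\begin{lemma}\label{lem:major}
Suppose that \eqref{eq:minor} holds for all large $P$. Then $I_\chi$ is
integrable, $\prod_p\sigma_p$ converges absolutely, and
\[
P^{\cD-n}\int_{\TT^R}S(\bal)\dd\bal
=M^{-n}\Big(\prod_p\sigma_p\Big)\int_{\RR^R}I_\chi(\bga)\dd\bga+O(X^{-\delta}).
\]
\end{lemma}

\begin{proof}
Define a function on $\Omega$ by
$G(\ba/q,\bga):=M^{-n}g(\ba/q)I_\chi(\bga)$, where
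\[
g(\ba/q):=q^{-n}\sum_{\y\bmod q}e\big(\ba\cdot\F(\m_0+M\y)/q\big).
\]
Let $(\ba/q,\bga)\in\Omega(2X)$, and split the sum $S(\iota(\ba/q,\bga))$ into
residue classes modulo $qM$. On each class $e(\ba\cdot\F(\x)/q)$ is constant,
and what remains is $(P/(qM))^n$ times a Riemann sum for $I_\chi(\bga)$, of mesh
$qM/P$. The error in this Riemann sum is $O(q(1+|\bga|)/P)$, whence
\[
P^{-n}S\circ\iota=G+O(X^2/P)\qquad\text{on }\Omega(2X).
\]
Since $\Omega(2X)$ has measure $O(X^{2R+1})$ and $P=X^{2R+4}$, the integral of
the error term over this set is $O(X^{-1})$.

Distinct rational points with denominators at most $2X$ are at least
$(2X)^{-2}$ apart, and this exceeds $4X/P$. Hence $\iota$ is injective on
$\Omega(2X)$, where it multiplies measures by $P^{-\cD}$. It maps $\Omega(X)$
onto $\major$, and so maps $\Omega(2X)\setminus\Omega(X)$ into $\minor$. We can
thus use \eqref{eq:minor} twice, to obtain both
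\begin{equation}\label{eq:trunc}
P^{\cD-n}\int_{\TT^R}S(\bal)\dd\bal=\int_{\Omega(X)}G+O(X^{-\delta})
\end{equation}
and
\[
\int_{\Omega(2X)\setminus\Omega(X)}|G|
\le P^{\cD-n}\int_{\minor}|S(\bal)|\dd\bal+O(X^{-1})\ll X^{-\delta}.
\]
Now $G$ does not depend on $P$, so that the last bound holds for every large
real $X$. Summing it over $X,2X,4X,\dots$, we find that $G$ is integrable, and
that $\Omega(X)$ may be replaced by $\Omega$ in \eqref{eq:trunc}.

We have $g(\mathbf{0})=1$, while $I_\chi$ is continuous with
$I_\chi(\mathbf{0})>0$. By Tonelli's theorem both $\sum|g|$ and $\int|I_\chi|$
are therefore finite, and $\int_\Omega G=M^{-n}(\sum g)\int I_\chi$. By the
Chinese remainder theorem $\sum g$ is the product, over primes $p$, of the sums
of $g$ over the points of $p$-power order. Finally, orthogonality gives
\[
\sum_{\ba\bmod p^k}g(\ba/p^k)=p^{-(n-R)k}\,
\#\{\y\bmod p^k:\ \F(\m_0+M\y)\equiv\mathbf{0}\ (\mathrm{mod}\ p^k)\},
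\]
so that the factor at $p$ is $\sigma_p$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} when $r_1=0$.

\section{The degree $1$ case}\label{sec:linear}

Suppose now that $r_1>0$. The indicator function of $\cB$ is a product of $n$
functions of one variable. For each pinned $x_k$ the $k$-th factor is constant
near $0$, by hypothesis. We replace it by a smooth non-negative function which
agrees with it near $0$, is supported in $[-1,1]$ and is not identically zero,
and we take $\chi$ to be the resulting product. Summing by parts twice gives
\begin{equation}\label{eq:pinned}
C_k(t)\ll\min(P,\,P^{-1}\|Mt\|^{-2})\qquad\text{if $x_k$ is pinned},
\end{equation}
so that \eqref{eq:complete} and \eqref{eq:C} remain valid.

Wherever $\chi$ has been changed, some pinned coordinate is bounded away from
zero, and hence so is $|\F(\x)|$. Thus $N(P)$ is still the integral of $S$.
Moreover the change alters
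\[
\int_{\RR^R}I_\chi(\bga)\exp(-\pi\bga\cdot\bga/t^2)\dd\bga
=t^R\int_{\RR^n}\chi(\x)\exp\big(-\pi t^2\F(\x)\cdot\F(\x)\big)\dd\x
\]
by $o(1)$ as $t\to\infty$. Once $I_\chi$ is known to be integrable we therefore
have $\sigma_\infty=M^{-n}\int I_\chi$. In view of Lemma~\ref{lem:major}, it only
remains to prove \eqref{eq:minor}.

Put $V:=X^{1/5}$, and let $\ve$ be so small that $P^\ve\le V$. Let $\Xi$ be the
open set of $\bxi\in\TT^n$ for which $E_{\bxi}(V)$ meets $\minor$. For
$\bxi\notin\Xi$ we use \eqref{eq:mean} as it stands. For $\bxi\in\Xi$ we use it
with $V$ replaced by $1$, noting that $E_{\bxi}(1)$ is empty. Then
\eqref{eq:complete} gives
\begin{equation}\label{eq:split}
\int_{\minor}|S(\bal)|\dd\bal\ll P^{n-\cD+3n\ve}
\Big((\log P)^nV^{\tau-1}+\int_\Xi|C(\bxi)|\dd\bxi\Big).
\end{equation}

Let $\bxi\in\Xi$, choose $\bal\in E_{\bxi}(V)\cap\minor$, and let $q\le V$ be as
in Lemma~\ref{lem:level}. Fix a nonsingular $r_1\times r_1$ submatrix $W$ of
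$J_1$. If we had $\|M\bxi\|\le V^3/P$, then \eqref{eq:deg1} would give
$\|qM\bal_1W\|\ll V^4/P$. The integer $qM|\det W|$ would then be an
$(X,0)$-denominator for $\bal$, which is impossible. Hence $\Xi$ is the union of
the sets
\[
\Xi_k:=\{\bxi\in\Xi:\ \|M\xi_k\|>V^3/P\},\qquad(1\le k\le n).
\]

On $\Xi_k$ we integrate $|C_k(\xi_k)|$ first, keeping the other coordinates
fixed. If $x_k$ is pinned the result is $O(V^{-3})$, by \eqref{eq:pinned}. If it
is not, we can fix $\z\in\ZZ^n$ with $J_1\z=\mathbf{0}$ and $z_k\ne0$. Then
\eqref{eq:deg1} shows that $\|q\,\bxi\cdot\z\|\ll VP^{\ve-1}$ for some $q\le V$.
This confines $\xi_k$ to a set of measure $O(V^2P^{\ve-1})$. Since
$C_k(\xi_k)\ll P/V^3$ on $\Xi_k$, the result is now $O(P^\ve/V)$. Using
\eqref{eq:C} for the other coordinates, we find that
\[
\int_\Xi|C(\bxi)|\dd\bxi\ll P^\ve(\log P)^{n-1}V^{-1}.
\]
Inserting this into \eqref{eq:split} and taking $\ve$ small enough, we obtain
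\eqref{eq:minor}. This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Bernert}
C. Bernert, The singular series of a cubic form in many variables and a new
proof of Davenport's Shrinking Lemma. \texttt{arXiv:2310.02036}, 2023.

\bibitem{Birch}
B.J. Birch, Forms in many variables.
{\em Proc. Roy. Soc. Ser. A} {\bf 265} (1961/62), 245--263.

\bibitem{BHB}
T.D. Browning and D.R. Heath-Brown, Forms in many variables and differing
degrees. {\em J. Eur. Math. Soc.} {\bf 19} (2017), 357--394.
(\texttt{arXiv:1403.5937})

\bibitem{BS}
T.D. Browning and W. Sawin, A geometric version of the circle method.
{\em Ann. of Math.} {\bf 191} (2020), 893--948. (\texttt{arXiv:1711.10451})

\bibitem{Dav}
H. Davenport, Cubic forms in thirty-two variables.
{\em Philos. Trans. Roy. Soc. London Ser. A} {\bf 251} (1959), 193--232.

\bibitem{DW}
Y. Diao and L. Wurzinger, Forms and polynomial covers in many variables.
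\texttt{arXiv:2611.33114}, 2026.

\bibitem{FM}
C. Frei and M. Madritsch, Forms of differing degrees over number fields.
{\em Mathematika} {\bf 63} (2017), 92--123. (\texttt{arXiv:1412.6419})

\bibitem{Hart}
R. Hartshorne, {\em Algebraic geometry}. Springer-Verlag, New York, 1977.

\bibitem{RM}
S.L. Rydin Myerson, Quadratic forms and systems of forms in many variables.
{\em Invent. Math.} {\bf 213} (2018), 205--235. (\texttt{arXiv:1512.06003})

\bibitem{Schmidt}
W.M. Schmidt, The density of integer points on homogeneous varieties.
{\em Acta Math.} {\bf 154} (1985), 243--296.

\bibitem{Yeon}
K. Yeon, On two forms in many variables of different degrees.
\texttt{arXiv:2609.17864}, 2026.

\end{thebibliography}

\end{document}
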